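\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\textbf{Persistent oscillations in the discrete coagulation--shattering equation with power-law rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the discrete coagulation equation with kernel $i^\nu j^\mu+i^\mu j^\nu$, $1/2<\nu<1$, $\nu-\mu>1$, coupled with sufficiently weak break-up of clusters into monomers, has only unstable equilibria, and that its generic solution remains in a compact set and oscillates forever. The break-up may be spontaneous or caused by collisions. For collisions, this confirms the never-ending oscillations found numerically by Matveev et al.\ in 2017, except at the endpoint $\nu=1$.
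\end{abstract}

\section{Introduction}\label{sec1}

Populations of clusters that grow and break up occur in polymer chemistry, in the ecology of animal groups and in the physics of planetary rings, \cite{DLP,Br15}. When the clusters consist of identical monomers, their size distribution obeys an infinite system of rate equations, and the basic question is whether this distribution eventually settles down.

If the growth rates are prescribed, the system is linear. Banasiak, Joel and Shindin, \cite{BJS1}, showed that, when fragmentation is strong enough, the growth--decay--fragmentation semigroup is analytic, compact and irreducible, so that every normalized solution approaches the same profile. Their first example is the break-up of clusters into monomers. In \cite{BJS2} they added coagulation and proved global solvability. The long term behaviour of such nonlinear models is much less understood. Convergence to equilibrium has been proved under the detailed balance condition, e.g.\ \cite{BCP,Can}. Without that condition, it is known for small mass, \cite{FM}, for some models that can be treated by transforms, \cite{DLP}, and for small perturbations of constant kernels, \cite{BT}.

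Computations suggest that convergence can fail for very simple rates. Matveev, Krapivsky, Smirnov, Tyrtyshnikov and Brilliantov, \cite{Mat}, considered the kernel $(i/j)^\nu+(j/i)^\nu$ and let a small fraction of the collisions shatter both clusters into monomers. They observed undamped oscillations for $1/2<\nu\le1$. Further numerical evidence, for more general kernels and for related models, is given in \cite{Ball,Br18,BMK}, and the equilibria were studied by asymptotic methods in \cite{Con}. The closest rigorous result is due to Pego and Vel\'azquez, \cite{PV}, who found Hopf bifurcations in a finite Becker--D\"oring system in which the largest cluster atomizes. They pointed out that there was no proof of persistent oscillations for the model of \cite{Mat}. To our knowledge, this has remained so.

In this paper we give a proof for all $1/2<\nu<1$ and all sufficiently small shattering probabilities. The argument covers a two-parameter family of kernels. It also covers the classical equation with linear fragmentation, with power-law rates that may grow arbitrarily fast, provided the mass is large. We show that every equilibrium has non-real unstable eigenvalues (Theorem \ref{th1}) and that, outside a meagre set of initial data, solutions return to a fixed positive distance from the equilibria at arbitrarily late times (Theorem \ref{th2}).

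The mechanism is a delayed feedback. Large clusters absorb small ones, as described in \cite{Ball,Con}, so that few small clusters survive to become large, and the number that do is very sensitive to the monomer density. A similar coupling of sensitive nucleation with transport was derived formally for a Becker--D\"oring model in \cite{NPSV}. In our case a surviving cluster of age $t$ has size of order $t^p$, $p=1/(1-\nu)$, and consumes monomers at a rate of order $t^{p-1}$. This leads to the characteristic equation $1+Cz^{-p}=0$, which has roots in the right half-plane exactly when $\nu>1/2$. Most of the paper is devoted to justifying this equation for the full system.

\section{The model}\label{sec2}

Let $f_n$ be the density of clusters made of $n$ monomers. The rate of merging, and the rate at which an $n$-cluster breaks into $n$ monomers, are
\[
k_{i,j}=i^\nu j^\mu+i^\mu j^\nu,\qquad a_n(f)=\sigma n^\gamma+\lambda\sum_{j\ge1}k_{n,j}f_j .
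\]
The two terms of $a_n$ describe spontaneous and collisional break-up. We study the system
\begin{equation}\label{eq}
\begin{split}
\frac{df_1}{dt}&=-f_1\sum_{j\ge1}k_{1,j}f_j+\sum_{i\ge2}i\,a_i(f)f_i,\\
\frac{df_n}{dt}&=\frac12\sum_{j=1}^{n-1}k_{j,n-j}f_jf_{n-j}-f_n\sum_{j\ge1}k_{n,j}f_j-a_n(f)f_n,\quad n\ge2,
\end{split}
\end{equation}
written briefly as $f'=Q(f)$. Throughout the paper
\begin{equation}\label{ass}
\tfrac12<\nu<1,\quad \beta:=\nu-\mu>1,\quad \delta:=\gamma-\nu\ge0,\quad \lambda,\sigma\ge0,\quad\lambda+\sigma>0,
\end{equation}
and we put $\gamma=\nu$ if $\sigma=0$. With $A(f)=\sum n^\mu f_n$ and $M(f)=\sum n^\nu f_n$, we have $\sum_jk_{n,j}f_j=n^\nu A(f)+n^\mu M(f)$.

As in \cite{BJS1}, $X_r$ is the space of sequences with $\|f\|_{[r]}=\sum n^r|f_n|<\infty$. The mass $\sum nf_n$ is conserved by \eqref{eq}. We fix $m\ge1+\gamma$ and $\rho>0$, and set
\[
\mathcal P=\{f\in X_m;\ f\ge0,\ \|f\|_{[1]}=\rho\},\qquad H=\Bigl\{h\in X_m;\ \sum nh_n=0\Bigr\}.
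\]
The set of equilibria in $\mathcal P$ is denoted by $\mathcal E$. The following facts are proved in the Appendix.

\begin{proposition}\label{p1}
\begin{enumerate}
\item For every $f^{in}\in\mathcal P$, \eqref{eq} has a unique solution $f(t)=\Phi_tf^{in}$ in $W^{1,1}_{loc}([0,\infty);X_m)\cap L^1_{loc}([0,\infty);X_{m+\gamma})$. Its orbit is a relatively compact subset of $\mathcal P$.
\item The map $(t,f)\mapsto\Phi_tf$ is defined and real analytic near each point of $(0,\infty)\times\mathcal P$ in $\mathbb R\times X_m$. Its derivative in $f$ solves the linearized equation and preserves $H$, and $D\Phi_{t-s}(\Phi_sf)h\to h$ as $s\uparrow t$.
\item The set $\mathcal E$ is nonempty and compact in every $X_r$. For $f^*\in\mathcal E$, the operator $DQ(f^*)$ with domain $X_{m+\gamma}$ generates an analytic, compact semigroup in $X_m$.
\end{enumerate}
\end{proposition}

\section{Analysis of the equilibria}\label{sec3}

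Let $f^*\in\mathcal E$, $A=A(f^*)$ and $\sigma_*=\sigma/A$. We introduce
\begin{gather*}
u_n=n^\mu f_n^*/A,\qquad v_n=n^\beta u_n,\qquad\theta=\sum_{n\ge1}v_n,\qquad\vartheta=(1+\lambda)\theta,\\
\kappa_n=\lambda+\sigma_*n^\delta,\qquad d_n=\vartheta n^{-\beta},\qquad q_n=1+\kappa_n+d_n .
\end{gather*}
Thus $\sum u_n=1$ and $\theta\ge1$. We extend sequences by zero to $n\le0$ and denote convolution by $*$. The stationary equations read
\begin{equation}\label{st}
q_nv_n=(v*u)_n,\qquad n\ge2,
\end{equation}
so all $u_n$ are positive. For a polynomially bounded sequence $\varphi$, \eqref{st} gives
\begin{equation}\label{weak}
\sum_n\varphi_n(\kappa_n+d_n)v_n=q_1u_1\varphi_1+\sum_{i,j}v_iu_j(\varphi_{i+j}-\varphi_i).
\end{equation}
Taking $\varphi_n=1$ and $\varphi_n=n$, and using $\vartheta\ge\theta$, we find
\begin{equation}\label{id}
q_1u_1=\vartheta+\sum\kappa_nv_n,\qquad \sum n\kappa_nv_n\le q_1 .
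\end{equation}
Hence $\kappa_1\theta\le1+\kappa_1$ and $\kappa_1\rho/A\le q_1$. For $\lambda\le1$ this yields
\[
\sigma_*\le\frac\sigma\rho\,(1+3\kappa_1^{-1}+2\kappa_1^{-2}).
\]
Therefore $\kappa_1=\lambda+\sigma_*\to0$, uniformly over the equilibria, as $\lambda+\sigma/\rho\to0$. The same is then true of the positive root $\kappa$ of $\kappa=\lambda+\sigma_*\kappa^{-\delta}$, which will be our small parameter. By its definition,
\[
\kappa\min\{1,\kappa n\}^\delta\le\kappa_n\le\kappa\max\{1,\kappa n\}^\delta .
\]

In Sections \ref{sec3}--\ref{sec5}, $\kappa$ is sufficiently small, and limits and the symbol $o(\cdot)$ refer to $\kappa\to0$. All estimates, including those written with $\lesssim$ and $\asymp$, are uniform over the equilibria and over $\lambda,\sigma,\rho$. The constants $c,C>0$ may change from line to line. We put
\begin{gather*}
\ell=\log(1/\kappa),\qquad N_0=\ell^{3/2},\qquad N=\bigl\lceil\ell^{\,2+\beta/(\beta-1)}\bigr\rceil,\\
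\br n=1+\kappa n,\qquad w_n=n\br n^{1+\delta},\qquad\|x\|_w=\sum w_n|x_n| .
\end{gather*}
A bound $O(\kappa^c)$ absorbs any factor $e^{o(\ell)}$, in particular any power of $\ell$. We shall use
\begin{equation}\label{w}
w_{i+j}\lesssim w_i+w_j,\qquad w_{i+j}-w_i\lesssim\br i^{1+\delta}w_j .
\end{equation}
Finally, $U_i=\sum_{j>i}u_j$, and $v^<$, $v^>$ are the restrictions of $v$ to $n\le N$ and $n>N$.

\begin{proposition}\label{p2}
\begin{enumerate}
\item We have $\theta\asymp\ell^\beta$, so that $\theta N^{1-\beta}\to0$, and
\begin{equation}\label{vb}
v_n\lesssim\theta^{-1}3^{-n}+\kappa^c\quad(n\ge2),\qquad v_n\lesssim\kappa\theta\quad(n\ge N/2).
\end{equation}
\item For each fixed $r\ge0$,
\begin{equation}\label{mom}
\sum_{2\le n\le N}n^rv_n\lesssim\frac1\theta,\qquad\sum_n\br n^rv_n\lesssim\theta,\qquad\sum_{n>N_0/4}n\br n^ru_n\lesssim\kappa^c .
\end{equation}
Moreover, $\theta u_2\to1$, $\theta\sum_{n\ge3}nu_n\to0$, and $\sum_{n\ge c_0/\kappa}v_n\ge\theta/2$ for some $c_0>0$.
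\item We have $v_{n-1}\le e^{2d_n}v_n$ for $2\le n\le N$, and $v_n\le v_{n-1}$ for $N_0/2\le n\le N$.
\item The flux $J=\sum_{i\le N}v_iU_{N-i}$ satisfies $J\asymp\kappa\theta$. For any sequence $x$,
\begin{equation}\label{cross}
\|\mathbf 1_{n>N}(v^<*x)\|_w\lesssim N^2\Bigl(\sum_{j>N/2}w_j|x_j|+\kappa\theta\|x\|_w\Bigr),
\end{equation}
and, for $j\ge2$,
\begin{equation}\label{shift}
\|v^>_{\cdot-j}-v^>_{\cdot-1}\|_{[0]}\lesssim\kappa\theta j,\qquad\|v^>_{\cdot-j}-v^>_{\cdot-1}\|_w\lesssim\theta w_j .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
ad 1.) We split the sums at $n=1/\kappa$ and use \eqref{id} to obtain
\begin{equation}\label{first}
\sum\kappa_nv_n\lesssim\kappa\theta,\qquad\sum nv_n\lesssim\theta/\kappa .
\end{equation}
The sequence $\pi_n=\prod_{i>n}(1+d_i)^{-1}$ increases. Multiplying the $i$-th equation in \eqref{st} by $\pi_{i-1}$ and summing over $i>n$, we get
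\[
\sum_{i>n}(\pi_i+\kappa_i\pi_{i-1})v_i\ge\sum_{i\ge n}\pi_iv_i,
\]
and hence
\begin{equation}\label{surv}
\pi_nv_n\lesssim\kappa\theta .
\end{equation}
Now $v_1=u_1\ge1/3$ by \eqref{id}, and $-\log\pi_1\le\int_0^\infty\log(1+\vartheta x^{-\beta})dx=C\vartheta^{1/\beta}$. Thus \eqref{surv} with $n=1$ gives $\theta\gtrsim\ell^\beta$.

Let $Z=\sum j^{-\beta}$ and $K=(\vartheta/4Z)^{1/\beta}\gtrsim\ell$. Starting from $v_1\le1$, induction gives
\[
v_n\le d_n^{-1}\sum_{j<n}j^{-\beta}v_jv_{n-j}\le Zn^\beta\vartheta^{-1}4^{2-n}\le4^{1-n},\qquad2\le n\le K.
\]
Put $b=4^{1-K/2}$. If $n>K$ and $v_i\le b$ for $K/2<i<n$, then, treating $i\le K/2$ and $i>K/2$ separately,
\[
\sum_{i<n}v_iu_{n-i}\le\tfrac43(n/2)^{-\beta}b+b\le q_nb .
\]
So $v_n\le b\lesssim\kappa^c$ for all $n>K/2$, which proves the first bound in \eqref{vb}. By \eqref{first}, the sizes $n\le C/\kappa$ carry at least half of the sum $\theta$. Hence $\theta/2\le4/3+Cb/\kappa$. It follows that $b\gtrsim\kappa$, that is, $\theta\lesssim\ell^\beta$. Then $\pi_n\to1$ uniformly for $n\ge N/2$, and \eqref{surv} gives the second bound in \eqref{vb}.

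ad 2.) The first estimate follows from \eqref{vb}. For the second, we show by induction on the integer $r$ that $M_r:=\sum n^rv_n\lesssim\theta\kappa^{-r}$. This is known for $r=0,1$. If it holds for exponents below $r$, then for $1\le s<r$
\[
\sum_jj^su_j\lesssim1+N^{1-\beta}M_{s-1}\lesssim\kappa^{1-s}.
\]
In \eqref{weak} with $\varphi_n=n^r$, the term $\theta\sum j^ru_j$ on the right is dominated by $\sum n^rd_nv_n$ on the left. Therefore
\[
\sum n^r\kappa_nv_n\le q_1+\sum_{s=1}^{r-1}\binom rsM_{r-s}\sum_jj^su_j\lesssim\theta\kappa^{1-r},
\]
and splitting $M_r$ at $1/\kappa$ closes the induction. In the third sum of \eqref{mom} we use \eqref{vb} for $n\le1/\kappa$, and $nu_n\le\kappa^{\beta-1}v_n$ for $n>1/\kappa$.

By \eqref{id} and \eqref{first}, $\theta(1-u_1)\to1$. By \eqref{st}, $u_2=u_1^2/(2^\beta q_2)$, so $\theta u_2\to1$. Hence $\theta\sum_{n\ge3}u_n\to0$, and \eqref{mom} allows us to insert the factor $n$. The last claim holds because $\sum_{n\le N}v_n\lesssim1$ and $v_n\lesssim\kappa\theta$ for $n>N$.

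ad 3.) We prove both inequalities by induction on $n$. Note that $\kappa_n=O(\kappa^c)$ and $d_n\ge\ell^{-C}$ for $n\le N$. If $n\le N_0$, then $q_nv_n\ge u_1v_{n-1}$ and $1-u_1\lesssim1/\theta=o(d_n)$, which gives the first inequality. If $n>N_0$, it follows from the monotonicity at the previous sizes, since
\[
q_nv_n\ge v_{n-1}\sum_{j\le N_0/2}u_j=v_{n-1}(1-O(\kappa^c)).
\]
Now let $n\ge N_0/2$, so that $d_n=o(1)$. We have $\sum_{i>N_0/4}d_i\lesssim\ell^{(3-\beta)/2}=o(\ell)$. By the first inequality at the previous sizes,
\[
v_{n-j}/v_{n-1}\le E_j:=\min\{e^{C(j-1)d_n},e^{o(\ell)}\},\qquad j\le n/2 .
\]
Pairing the terms $j$ and $n-j$ of the convolution and using \eqref{vb}, we obtain
\[
\frac{q_nv_n}{v_{n-1}}\le1+\sum_{2\le j\le n/2}u_j(E_j-1)+\frac{2^\beta}{n^\beta}\sum_{j\le n/2}v_jE_j\le1+\frac{Cd_n}\theta+O(\kappa^c)\le q_n .
\]

ad 4.) Summing \eqref{st} over $n>N$ gives $J=\sum_{n>N}(\kappa_n+d_n)v_n$. The upper bound for $J$ follows from \eqref{first} and \eqref{vb}, and the lower bound from the last claim of item 2. To get \eqref{cross}, we use $w_{i+j}\lesssim Nw_j$ for $i\le N$. If $i\le N/2$, then $j>N/2$; otherwise $v_i\lesssim\kappa\theta$.

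Let $\Delta_n=v_n^>-v^>_{n-1}$. Summation by parts and \eqref{st} give
\[
\Delta_n+\sum_{i\ge1}U_i\Delta_{n-i}=v_n^>-(v^>*u)_n=\mathbf 1_{n>N}\bigl((v^<*u)_n-(\kappa_n+d_n)v_n\bigr).
\]
The right-hand side has $X_0$-norm at most $2J$. By \eqref{mom} and \eqref{cross}, its $w$-norm is $O(\theta)$. Further, $\sum_{i\ge1}U_i\lesssim1/\theta$ and $\kappa\sum_{i\ge1}U_iw_i\lesssim1$, by \eqref{mom}. Using \eqref{w}, we conclude that $\|\Delta\|_{[0]}\lesssim\kappa\theta$ and $\|\Delta\|_w\lesssim\theta$. Telescoping gives the first bound in \eqref{shift}, and also the second one for $j\le1/\kappa$. For $j>1/\kappa$, the norm in question is $\lesssim\|v\|_w+\theta w_j\lesssim\theta w_j$.
\end{proof}

The stationary equation for the monomers is
\begin{equation}\label{mono}
u_1(1+\theta)=\sum_{i\ge2}i\kappa_iv_i+\lambda\theta\sum_{i\ge2}iu_i .
\end{equation}
Let
\[
\tau=\frac{\sigma_*}{u_1(1+\theta)}\sum_{i\ge2}i^{1+\delta}v_i\in[0,1]
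\]
be the share of spontaneous break-up in the supply of monomers. By \eqref{mono} and Proposition \ref{p2}.2,
\begin{equation}\label{tau}
\lambda\sum_{i\ge2}iv_i=(1-\tau)u_1(1+\theta)+O(\kappa^c),\qquad\sigma_*n^\delta\lesssim\tau\kappa\br n^\delta .
\end{equation}

\section{Analysis of the triangular part}\label{sec4}

Consider the eigenvalue problem $DQ(f^*)h=Azh$ and write $h_n=f_n^*\psi_n$. Let $\alpha$ and $-y$ be the relative variations of $A$ and $M/A$, and let $\chi_n=\psi_n-\alpha$. The definitions of $\alpha$ and $y$ are
\begin{align}
\sum u_n\chi_n&=0,\label{c1}\\
\sum v_n\psi_n&=\theta(\alpha-y).\label{c2}
\end{align}
For $n\ge2$, linearization of \eqref{eq} and division by $A^2$ give
\[
(q_n+zn^{-\nu})v_n\psi_n=\sum_{j<n}v_{n-j}u_j(\psi_{n-j}+\psi_j)-(1+\lambda)\bigl(\alpha v_n+\theta(\alpha-y)u_n\bigr).
\]
By \eqref{st}, this is equivalent to
\begin{equation}\label{lin}
(q_n+zn^{-\nu})v_n\psi_n=\sum_{j<n}v_{n-j}u_j(\psi_{n-j}+\chi_j)+(\sigma_*n^\delta\alpha+d_ny)v_n .
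\end{equation}
The equation for the monomers is
\begin{multline}\label{c3}
u_1\bigl[(z+1+\theta)\psi_1+\alpha+\theta(\alpha-y)\bigr]\\
=\sum_{i\ge2}i\bigl[\kappa_iv_i\psi_i+\lambda\alpha v_i+\lambda\theta u_i(\psi_i+\alpha-y)\bigr].
\end{multline}
In this section we treat $\alpha,y\in\mathbb C$ as data and solve \eqref{lin} and \eqref{c1}. The remaining conditions, \eqref{c2} and \eqref{c3}, will give the characteristic equation. All estimates are stated for $|\alpha|+|y|\le1$.

By \eqref{st}, the numbers $P_{n,j}=v_{n-j}u_j/(q_nv_n)$, $1\le j<n$, sum to one. Consider the recursion
\begin{equation}\label{rec}
\Bigl(1+\frac{zn^{-\nu}}{q_n}\Bigr)x_n=\sum_{j<n}P_{n,j}(x_{n-j}+x_j)+g_n,\qquad n\ge2 .
\end{equation}
If $\re z\ge0$, induction shows that
\begin{equation}\label{tree}
|x_n|\le n|x_1|+(n-1)\max_{2\le i\le n}|g_i| .
\end{equation}
For $z=0$ and $g=0$ the solution is $x_n=nx_1$.

\begin{proposition}\label{p3}
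\begin{enumerate}
\item For $\re z\ge0$ and $|z|\le1$, equations \eqref{lin} and \eqref{c1} have a unique solution. It is linear in $(\alpha,y)$, holomorphic in $z$ in the interior of this set, and $|\psi_n|+|\chi_n|\lesssim n$.
\item Let $\xi$ be the real sequence $\chi$ corresponding to $(\alpha,y,z)=(0,1,0)$. Then $\theta\xi_1\to-1$, $\xi_n\ge0$ for $2\le n\le N$, and
\[
\Lambda:=\frac1J\sum_{i\le N}v_i\xi_iU_{N-i}\quad\text{satisfies}\quad\ell\lesssim\Lambda\lesssim N .
\]
\item If $\re z\ge0$ and $z=O(\kappa^c)$, then $\chi_n=y\xi_n+O(\kappa^c)$ for $n\le N$.
\end{enumerate}
\end{proposition}

\begin{proof}
ad 1.) Equation \eqref{lin} says that $\chi$ solves \eqref{rec} with
\[
g_n=\bigl(d_ny+(\sigma_*n^\delta-zn^{-\nu})\alpha\bigr)/q_n,\qquad|g_n|\le2 .
\]
So $\chi$ is determined by $\chi_1$. By \eqref{tree}, the coefficient of $\chi_1$ in \eqref{c1} differs from $u_1$ by at most $\sum_{n\ge2}nu_n\lesssim1/\theta$. Hence \eqref{c1} determines $\chi_1$, and the claims follow from \eqref{tree}.

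ad 2.) Let $Y$ solve \eqref{rec} with $z=0$, $g_n=d_n/q_n$ and $Y_1=0$. Then $0\le Y_n\le n-1$ and
\[
\xi_n=Y_n+n\xi_1,\qquad\xi_1=-\sum u_nY_n\Big/\sum nu_n .
\]
Since $Y_2=d_2/q_2\to1$, Proposition \ref{p2}.2 gives $\theta\xi_1\to-1$.

For $n\le n_*:=\vartheta^{1/\beta}$ we have $g_n\ge1/3$, and so $Y_n\ge(n-1)/3$. One of $j$, $n-j$ is at least $n/2$, so induction gives $Y_n\ge(n_*/2-1)/3$ for all $n\ge n_*/2$. As $n_*\asymp\ell$ and $N_0/\theta=o(\ell)$, there is $c_1>0$ such that
\[
\xi_n\ge0\quad(2\le n\le N_0),\qquad\xi_n\ge c_1\ell\quad(N_0/2\le n\le N_0).
\]
We extend the last bound to $N_0<n\le N$ by induction in \eqref{rec}. If $j>N_0/2$, then $\xi_j\ge c_1\ell$, and $\xi_{n-j}\ge0$ unless $j=n-1$. By Proposition \ref{p2}.3, $P_{n,n-1}\lesssim n^{-\beta}$. If $j\le N_0/2$, then $\xi_{n-j}\ge c_1\ell$ and $v_{n-j}\ge v_{n-1}$. Hence, by \eqref{c1} and \eqref{mom},
\[
\sum_{j\le N_0/2}P_{n,j}\xi_j\ge\frac{v_{n-1}}{q_nv_n}\sum_{j\le N_0/2}u_j\xi_j=-\frac{v_{n-1}}{q_nv_n}\sum_{j>N_0/2}u_j\xi_j\ge-C\kappa^c .
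\]
Altogether, $\xi_n\ge c_1\ell+d_n/q_n-Cn^{-\beta}-C\kappa^c\ge c_1\ell$, because $d_n/q_n\asymp\theta n^{-\beta}$.

Finally, $\Lambda$ is a weighted average of $\xi_1,\dots,\xi_N$. The indices $i\le N/2$ contribute $O(\kappa\theta N^{1-\beta})=o(J)$ to the total weight $J$. This gives the bounds on $\Lambda$.

ad 3.) The difference $x=\chi-y\xi$ solves \eqref{rec} with $z$ replaced by $0$ and with $g_n=(\sigma_*n^\delta\alpha-zn^{-\nu}\psi_n)/q_n$. For $n\le N$ we have $g_n=O(\kappa^c)$, and so $x_n=nx_1+O(\kappa^c)$. Since $|x_n|\lesssim n$ for all $n$ and $\sum u_nx_n=0$, \eqref{mom} gives $x_1=O(\kappa^c)$.
\end{proof}

We turn to the large clusters. Let
\[
p=\frac1{1-\nu}>2,\qquad B=1+\tau\theta,\qquad R=\frac B{J\Lambda}.
\]
The unstable modes will be located at sizes of order $R$. By Propositions \ref{p2} and \ref{p3},
\begin{equation}\label{R}
\ell^{-C}\le\kappa R\lesssim1/\ell,\qquad\kappa\theta R\asymp B/\Lambda=o(B).
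\end{equation}

\begin{proposition}\label{p4}
Let $z=R^{\nu-1}\zeta$ and $I(\zeta)=\Gamma(1+p)(p\zeta)^{-p}$. Uniformly for $\zeta$ in compact subsets of $\{\re\zeta>0\}$,
\[
\sum_{n>N}v_n\psi_n=B\bigl(I(\zeta)y+o(1)\bigr),\quad\sum_{n>N}n\kappa_nv_n|\psi_n|=o(B),\quad\sum_nnu_n|\psi_n|\lesssim1 .
\]
\end{proposition}

\begin{proof}
Note that $z=O(\kappa^c)$. Put $\omega=v^>\psi$ and $\eta=u\chi$. For $n>N$, \eqref{lin} becomes
\begin{equation}\label{out}
(q_n+zn^{-\nu})\omega_n-(\omega*u)_n=s_n=s_n^0+s_n^1,
\end{equation}
where
\[
s^0=(v^<\psi)*u,\qquad s^1=(\sigma_*n^\delta\alpha+d_ny)v+v^<*\eta+v^>*\eta .
\]
All the source terms are restricted to $n>N$. Every sequence here decays faster than any power of $n$, so that
\[
D=R\|s\|_{[0]}+\|s\|_w+B
\]
is finite and the summations below are justified.

\emph{Step 1: bounds on $\omega$.} Let $W_n=(R/n)^\nu+(n/R)^{1-\nu}\br n^{1+\delta}$. Then $W_n\gtrsim\br n^{1+\delta}$. We claim that
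\begin{equation}\label{om}
\sup_n|\omega_n|\le D/R,\qquad\sum W_n|\omega_n|\lesssim D .
\end{equation}
By \eqref{out},
\[
(1+cR^{\nu-1}n^{-\nu})|\omega_n|\le(|\omega|*u)_n+|s_n| .
\]
Summing up to a given index, we get $|\omega_n|\le\|s\|_{[0]}$. Summing over all $n$, we get $\sum(R/n)^\nu|\omega_n|\lesssim R\|s\|_{[0]}$. Summing with the weight $w_n$, and using \eqref{w} and $\|u\|_w\lesssim1$, we get
\[
\sum(n/R)^{1-\nu}\br n^{1+\delta}|\omega_n|\lesssim\|s\|_w+\sum\br n^{1+\delta}|\omega_n| .
\]
For a large fixed $C$, the terms with $n\ge CR$ on the right are absorbed by the left-hand side. The other terms are controlled by the previous estimate. This proves \eqref{om}.

Using the first bound in \eqref{om} and, for $j>R$ in the second sum below, the second one, we find
\begin{equation}\label{om2}
\sum j^{-\beta}|\omega_j|\lesssim N^{1-\beta}D/R,\qquad\sum j^{-\beta}w_j|\omega_j|\lesssim\kappa^cD .
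\end{equation}
We have $|\eta_j|\lesssim ju_j$ for all $j$, $|\eta_j|\le j^{-\beta}|\omega_j|+u_j$ for $j>N$, and $\eta_1=-\sum_{j\ge2}\eta_j$. Hence \eqref{vb}, \eqref{mom} and \eqref{R} give
\begin{equation}\label{eta}
\sum_{j>N}|\eta_j|\lesssim N^{1-\beta}\frac DR,\qquad\sum_{j>N/2}w_j|\eta_j|\lesssim\kappa^cD,\qquad\|\eta\|_w\lesssim\frac1\theta+\kappa^cD .
\end{equation}

\emph{Step 2: the sources.} We show that
\begin{equation}\label{s1}
R\|s^1\|_{[0]}=o(D),\qquad\|s^1\|_w\lesssim B+\kappa^cD .
\end{equation}
By \eqref{tau} and \eqref{mom}, the term $\sigma_*n^\delta\alpha v$ contributes $O(\kappa R\tau\theta)$ to the first quantity and $O(\tau\theta)$ to the second. The term $d_nyv$ contributes $O(\kappa\theta R\cdot\theta N^{1-\beta})$ and $O(\kappa^c)$. Since $\sum\eta_j=0$,
\[
v^>*\eta=\sum_{j\ge2}\eta_j(v^>_{\cdot-j}-v^>_{\cdot-1}).
\]
By \eqref{shift} and \eqref{eta}, this term contributes $O(\kappa\theta R\|\eta\|_w)=o(D)$ and $O(\theta\|\eta\|_w)=O(1+\kappa^cD)$. The $w$-norm of the remaining term is $O(\kappa^cD)$, by \eqref{cross} and \eqref{eta}. For its $X_0$-norm we use $|\eta_j|\lesssim\kappa\theta N^{1-\beta}$ for $N/2<j\le N$:
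\begin{align*}
R\sum_{i\le N}v_i\sum_{j>N-i}|\eta_j|&\lesssim R\sum_{i\le N/2}v_i\Bigl(i\kappa\theta N^{1-\beta}+\sum_{j>N}|\eta_j|\Bigr)+\kappa\theta R\|\eta\|_w\\
&=o(D).
\end{align*}
This proves \eqref{s1}.

Next, $\sum_ns_n^0=\sum_{i\le N}v_i\psi_iU_{N-i}$, and $|\psi_i|\le\xi_i+4$ for $i\le N$. Proposition \ref{p3}, \eqref{cross} and the identity $RJ\Lambda=B$ yield
\begin{equation}\label{s0}
R\sum_ns^0_n=B(y+o(1)),\qquad R\|s^0\|_{[0]}\lesssim B,\qquad\|s^0\|_w\lesssim\kappa^c .
\end{equation}
From \eqref{s1} and \eqref{s0} we conclude that $D\lesssim B$. The third claim of the proposition now follows from \eqref{eta}. The second follows from \eqref{om}, because
\begin{equation}\label{kW}
\kappa_n(R+n)\lesssim(\kappa R)^{1-\nu}W_n .
\end{equation}
To see \eqref{kW}, use $\kappa_n\le\kappa\br n^\delta$ and $\kappa n\le(\kappa n)^{1-\nu}\br n$.

\emph{Step 3: the leading term.} For $x\ge0$ define
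\[
\phi(x)=\int_x^\infty e^{-p\zeta(t^{1/p}-x^{1/p})}dt=p\int_0^\infty(x^{1/p}+r)^{p-1}e^{-p\zeta r}dr .
\]
Then $\phi(0)=I(\zeta)$ and $\zeta x^{-\nu}\phi-\phi'=1$. The second formula shows that
\begin{gather*}
|\phi(x)|\lesssim(1+x)^\nu,\qquad|\phi(x)-\phi(0)|\lesssim x^{1-\nu}+x^\nu,\\
|\phi'(x)|+x|\phi''(x)|\lesssim1+x^{-\nu}.
\end{gather*}
We multiply \eqref{out} by $\varphi_n=R\phi(n/R)$ and sum:
\begin{equation}\label{dual}
\sum_n\omega_n\Bigl[(zn^{-\nu}+\kappa_n+d_n)\varphi_n-\sum_ju_j(\varphi_{n+j}-\varphi_n)\Bigr]=\sum_n\varphi_ns_n .
\end{equation}
Since $\sum_{j\ge2}ju_j\lesssim1/\theta$, the inner sum equals $\phi'(n/R)+O((\theta^{-1}+N^{-1})W_n)$. Also, $zn^{-\nu}\varphi_n-\phi'(n/R)=1$ and $|\varphi_n|\lesssim R+n$. By \eqref{kW}, the bracket is therefore $1+d_n\varphi_n+o(W_n)$. By \eqref{om2},
\[
\sum d_n|\varphi_n\omega_n|\lesssim(\theta N^{1-\beta}+\kappa^c)D=o(B).
\]
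So the left-hand side of \eqref{dual} is $\sum\omega_n+o(B)$.

On the right we use H\"older's inequality in the form
\[
R\sum(n/R)^r|x_n|\le(R\|x\|_{[0]})^{1-r}\|x\|_w^r,\qquad0<r<1 .
\]
With \eqref{s1} and \eqref{s0}, it shows that $\sum|\varphi_ns_n^1|$ and $\sum|\varphi_n-R\phi(0)||s_n^0|$ are $o(B)$. Hence the right-hand side of \eqref{dual} is $B(I(\zeta)y+o(1))$.
\end{proof}

\section{Instability of the equilibria}\label{sec5}

\begin{theorem}\label{th1}
Let \eqref{ass} hold. There is $\varepsilon_0=\varepsilon_0(\nu,\mu,\gamma)>0$ such that the following is true whenever $\lambda+\sigma/\rho\le\varepsilon_0$.
\begin{enumerate}
\item For every $f^*\in\mathcal E$, the restriction of $DQ(f^*)$ to $H$ has a non-real eigenvalue with positive real part. More precisely, for each integer $j\ge0$ with $(2j+1)(1-\nu)<1/2$, it has an eigenvalue whose argument tends to $(2j+1)(1-\nu)\pi$ as $\lambda+\sigma/\rho\to0$.
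\item The set $\mathcal E$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
ad 1.) Let $z=R^{\nu-1}\zeta$ and let $\psi$ be given by Proposition \ref{p3}. Denote by $F_1$ the difference between the left- and right-hand sides of \eqref{c3}, divided by $u_1(1+\theta)$. By Proposition \ref{p3},
\[
(1+\theta)\psi_1=(1+\theta)\alpha-y+o(1).
\]
So the left-hand side of \eqref{c3} is $u_1(1+\theta)(2\alpha-y)+o(1)$. By Proposition \ref{p4}, \eqref{tau} and $\lambda\le\kappa$, the right-hand side is $(1-\tau)u_1(1+\theta)\alpha+o(B)$. Hence
\[
F_1=(1+\tau)\alpha-y+o(B/\theta),
\]
and we recall that $B\le1+\theta$. Further, $\sum_{n\le N}v_n\psi_n=\alpha+o(1)$ by \eqref{mom}. Proposition \ref{p4} therefore gives
\[
F_2:=\frac1B\Bigl(\sum_nv_n\psi_n-\theta(\alpha-y)+\theta F_1\Bigr)=\alpha+I(\zeta)y+o(1).
\]
Conditions \eqref{c2} and \eqref{c3} are equivalent to $F_1=F_2=0$. The expressions $F_1,F_2$ are linear forms in $(\alpha,y)$, with coefficients holomorphic in $\zeta$. Their determinant is
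\begin{equation}\label{char}
1+(1+\tau)\Gamma(1+p)(p\zeta)^{-p}+o(1),
\end{equation}
uniformly on compact subsets of the open right half-plane. The principal part of \eqref{char} has simple zeros
\[
\zeta_j=p^{-1}\bigl((1+\tau)\Gamma(1+p)\bigr)^{1/p}e^{(2j+1)\pi i/p},\qquad0<\frac{2j+1}p<\frac12 .
\]
The value $j=0$ is allowed because $p>2$. As $\tau$ varies in $[0,1]$, these zeros remain in a compact subset of the half-plane. By Rouch\'e's theorem, the determinant vanishes at a point $\zeta_j+o(1)$.

At this point there is $(\alpha,y)\ne0$ with $F_1=F_2=0$. Then $h=f^*\psi$ belongs to every $X_r$, it is nonzero by \eqref{c1} and \eqref{c2}, and $DQ(f^*)h=Azh$. The range of $DQ(f^*)$ has zero mass and $z\neq0$, so $h$ has zero mass.

ad 2.) First we show that $h=0$ if $h=f^*\psi\in H$, $DQ(f^*)h=0$ and $y=0$. In this case $\chi=\alpha Y+n\chi_1$, where now $Y\ge0$ solves \eqref{rec} with $z=0$, $Y_1=0$ and $g_n=\sigma_*n^\delta/q_n$. If $\sigma\alpha=0$, then \eqref{c1} gives $\chi=0$. Thus $h=\alpha f^*$, and $h\in H$ forces $h=0$.

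Suppose that $\sigma\alpha\ne0$, and normalize $\alpha=1$. By \eqref{c1}, \eqref{tree} and \eqref{mom},
\[
|\chi_1|\le\sum u_nY_n\le\sigma_*\sum_{n\ge2}n^{1+\delta}u_n=o(\sigma_*\kappa^{-\delta}).
\]
Condition \eqref{c2} reads $\sum v_n\chi_n=0$. By \eqref{first}, it implies
\begin{equation}\label{contra}
\kappa\sum v_nY_n=o(\sigma_*\kappa^{-\delta}\theta).
\end{equation}
On the other hand, $q_nv_nY_n\ge((vY)*u)_n+\sigma_*n^\delta v_n$ for $n\ge2$. We multiply this by $\varphi_n=\br n^{-\delta}\mathbf 1_{n\ge c_0/\kappa}$ and sum. Since $q_n\varphi_n-\sum_ju_j\varphi_{n+j}\le C\kappa$ for all $n$, Proposition \ref{p2}.2 gives
\[
\kappa\sum v_nY_n\gtrsim\sigma_*\sum\varphi_nn^\delta v_n\gtrsim\sigma_*\kappa^{-\delta}\theta,
\]
which contradicts \eqref{contra}.

Thus the functional $y$ is injective on the kernel of $DQ(f^*)|_H$, and this kernel has dimension at most one. The operator has compact resolvent, and $Q:X_{m+\gamma}\to X_m$ is a polynomial. By the Lyapunov--Schmidt reduction, either $f^*$ is isolated among the zeros of $Q$ with mass $\rho$, or these zeros form a regular analytic curve near $f^*$. Zeros close to $f^*$ have $f_1,A,M>0$, so they are positive by \eqref{st}.

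If $\mathcal E$ were infinite, $M/A$ would attain its maximum over the nonempty compact set of accumulation points of $\mathcal E$. The tangent to the curve at that point would be a nonzero element of the kernel with $y=0$, which is impossible.
\end{proof}

\section{Persistent oscillations}\label{sec6}

An unstable equilibrium can still attract solutions that have first moved away from it. We show that such solutions are exceptional. The use of the density of the range of the linearized flow for this purpose is classical, see \cite[Chapter 6]{Hen}.

\begin{theorem}\label{th2}
Let \eqref{ass} hold and let $\lambda+\sigma/\rho\le\varepsilon_0$. There is $r_0>0$ such that, for every $f^{in}$ outside a meagre subset of the complete metric space $\mathcal P$, the solution of \eqref{eq} has a relatively compact orbit and satisfies
\[
\limsup_{t\to\infty}\dist_{X_m}(f(t),\mathcal E)\ge r_0 .
\]
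In particular, its $\omega$-limit set contains a non-stationary solution, and for at least one $n$
\[
\liminf_{t\to\infty}f_n(t)<\limsup_{t\to\infty}f_n(t).
\]
\end{theorem}

\begin{proof}
Let $f^*\in\mathcal E$ and $L=D\Phi_1(f^*)|_H$. This operator is compact. Write $H=H^u\oplus H^c$, where $H^u$ is the spectral subspace corresponding to the eigenvalues of modulus greater than one. By Theorem \ref{th1}, $H^u\ne\{0\}$. There are $\epsilon>0$ and an equivalent norm $\|h\|=\max\{\|h^u\|,\|h^c\|\}$ such that
\[
\|Lh^u\|\ge(1+3\epsilon)\|h^u\|,\qquad\|Lh^c\|\le(1+\epsilon)\|h^c\| .
\]
Let $\mathcal U$ be a closed ball of $\mathcal P$, centred at $f^*$, on which $\|D\Phi_1-L\|\le\epsilon$. Suppose that the difference $h$ of two points of $\mathcal U$ satisfies $\|h^u\|\ge\|h^c\|$. Then so does the difference of their images under $\Phi_1$, and its norm is at least $(1+2\epsilon)\|h\|$. Consequently, if two solutions remain in $\mathcal U$ from some time on, then from that time on their difference lies in the closed set
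\[
\mathcal K=\{h\in H;\ \|h^u\|\le\|h^c\|\}\ne H .
\]

For $T\in\mathbb N$, the set $\Sigma=\{f\in\mathcal P;\ \Phi_tf\in\mathcal U\text{ for all }t\ge T\}$ is closed. We claim that it has empty interior in $\mathcal P$. Suppose that $f$ is an interior point. Then so is $g=\Phi_{s_0}f$ for a small $s_0\in(0,1)$. Put
\[
V(s)=D\Phi_{T+1-s}(\Phi_sf)|_H,\qquad0<s<T+1 .
\]
For $e,e'\in\mathcal P$ and small $r>0$, the points $g+r(e-g)$ and $g+r(e'-g)$ belong to $\Sigma$. The difference of their images under $\Phi_{T+1-s_0}$ lies in $\mathcal K$. Dividing by $r$ and letting $r\to0$, we get $V(s_0)(e-e')\in\mathcal K$.

Every $h\in H$ is a multiple of such a difference $e-e'$, since its positive and negative parts have the same mass. So the range of $V(s_0)$ lies in $\mathcal K$ and is not dense. Hence there is a nonzero $h^*\in H^*$ with $h^*V(s_0)=0$. By the chain rule, $h^*V(s)=0$ for $0<s\le s_0$. By Proposition \ref{p1}.2, the function $s\mapsto h^*V(s)h$ is analytic on $(0,T+1)$, so it vanishes identically. Letting $s\uparrow T+1$, we obtain $h^*=0$. This contradiction proves the claim.

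Since $\mathcal E$ is finite, we can choose the balls $\mathcal U$ disjoint and with a common radius $r_0$ in $X_m$. If $\limsup_{t\to\infty}\dist(f(t),\mathcal E)<r_0$, then $f(t)$ eventually stays in one of them. Then $f^{in}$ belongs to one of countably many nowhere dense sets $\Sigma$.

Finally, if all components of $f(t)$ converged, then by compactness $f(t)$ would converge in $X_m$ to an equilibrium.
\end{proof}

\section{Examples}\label{sec7}

\begin{example}
Let $\sigma=0$ and $\mu=-\nu$. Then \eqref{eq} is the aggregation--shattering model of \cite{Mat}, with
\[
k_{i,j}=(i/j)^\nu+(j/i)^\nu .
\]
Here $\beta=2\nu$, so both the condition $\beta>1$ and the condition $p>2$ reduce to $\nu>1/2$,which is the threshold observed numerically. For every $\nu\in(1/2,1)$, every sufficiently small $\lambda>0$ and every mass, the generic solution oscillates forever.
\end{example}

\begin{example}
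Let $\lambda=0$. Then \eqref{eq} is a classical coagulation--fragmentation equation, with rates $a_n=\sigma n^\gamma$ and the daughter distribution $b_{1,i}=i$ of \cite[Example 6.1]{BJS1}. If coagulation is replaced by growth at a prescribed rate $g_n\asymp n^\nu$, then by \cite{BJS1} the semigroup has asynchronous exponential growth and all normalized solutions converge. With coagulation, for any $\sigma>0$ and any $\gamma\ge\nu$, generic solutions of sufficiently large mass do not converge. Thus strong fragmentation, although it rules out gelation and makes the orbits relatively compact, does not ensure convergence to equilibrium.
\end{example}

\begin{remark}
We have not proved that the oscillations are periodic, and $\varepsilon_0$ is not explicit. The endpoint $\nu=1$, where clusters grow exponentially with age, is not covered. For $\nu\le1/2$ the principal part of \eqref{char} has no zeros in the open right half-plane, but we make no claim about stability in that range.
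\end{remark}

\section{Appendix: the semiflow}\label{sec8}

\begin{proof}[Proof of Proposition \ref{p1}]
We write $Q(f)=\mathcal A(f)f+\mathcal B(f)$, where
\begin{align*}
[\mathcal A(g)f]_n&=\sum_{j<n}(n-j)^\nu j^\mu f_{n-j}g_j-\bigl((1+\lambda)A(g)n^\nu+\sigma n^\gamma\bigr)f_n,\\
[\mathcal B(f)]_n&=-(1+\lambda)M(f)n^\mu f_n+\mathbf 1_{n=1}\sum_{i\ge1}i\,a_i(f)f_i,
\end{align*}
and $a_1$ is given by the same formula as the other $a_n$. The map $\mathcal A:X_m\to\mathcal L(X_{m+\gamma},X_m)$ is continuous and affine, and $\mathcal B:X_m\to X_m$ is a continuous polynomial.

For $g\in\mathcal P$, the matrix $\mathcal A(g)$ has nonnegative off-diagonal entries and diagonal entries of exact order $-n^\gamma$. Moreover,
\begin{equation}\label{col}
\sum_ii^m\mathcal A(g)_{i,n}\le Cn^m-cn^{m+\gamma}.
\end{equation}
So, after a multiple of the identity is subtracted, the off-diagonal part is a positive perturbation of the diagonal part with relative bound less than one. As in \cite[Section 3]{BJS1}, the theorems of Miyadera, \cite[Section III.3]{EN}, and of Arendt and Rhandi, \cite{AR}, show that $\mathcal A(g)$ with domain $X_{m+\gamma}$ generates a positive analytic semigroup. By positivity and \eqref{col},
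\[
\int_0^1\|e^{t\mathcal A(g)}h\|_{[m+\gamma]}dt\le C\|h\|_{[m]} .
\]
Let $E_T=W^{1,1}(0,T;X_m)\cap L^1(0,T;X_{m+\gamma})$, with a norm that includes $\sup_t\|\cdot\|_{[m]}$. By the Duhamel formula, the equation $h'=\mathcal A(g)h+F$ is uniquely solvable in $E_T$, and
\begin{equation}\label{mr}
\|h\|_{E_T}\le C\bigl(\|h(0)\|_{[m]}+\|F\|_{L^1(0,T;X_m)}\bigr).
\end{equation}
The constant is uniform for $T\le1$ and for $g$ in compact subsets of $\mathcal P$.

ad 1.) Consider the ball of radius $r$ around $e^{t\mathcal A(g)}g$ in $E_T$. On it, the map $f\mapsto(\mathcal A(f)-\mathcal A(g))f+\mathcal B(f)$, with values in $L^1(0,T;X_m)$, has a Lipschitz constant that tends to zero with $r$ and $T$. Its value at the centre tends to zero with $T$. By \eqref{mr} and the contraction principle, data near $g$ have unique local solutions, which depend continuously on the data and conserve mass.

Let the data be nonnegative, with $f_1^{in}>0$. As long as $f_1>0$, induction on $n$ gives $f_n\ge0$, and then $f_1'\ge-(A+M)f_1$. So $f_1$ does not vanish and $f(t)\in\mathcal P$. The case $f_1^{in}=0$ follows by continuous dependence.

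If $\sigma=0$, then, since $\mu<0$ and $M\le\rho$,
\[
\frac{d}{dt}A(f)\ge A(f)\bigl(\lambda\|f\|_{[1+\nu]}-2(1+\lambda)\rho\bigr).
\]
By H\"older's inequality, $\|f\|_{[1+\nu]}\to\infty$ as $A(f)\to0$ in $\mathcal P$. Hence there is $A_*\in(0,\rho)$ such that $A(f)$ increases whenever it is below $A_*$. So in all cases $a_n(f(t))\ge cn^\gamma$ along the solution. For $i\ge j$ we have $k_{i,j}((i+j)^m-i^m-j^m)\le Ci^{m-1+\nu}j$. Interpolating the lower moments between $\rho$ and $\|f\|_{[m+\gamma]}$, we obtain
\begin{equation}\label{diss}
\frac d{dt}\|f\|_{[m]}\le C-c\|f\|_{[m+\gamma]} .
\end{equation}
Thus $f$ is bounded in $X_m$, and $f'$ is integrable in $X_m$ on bounded intervals. If the maximal time were finite, $f$ would have a limit in $\mathcal P$ and could be continued. So the solution is global.

For almost every $t$ we have $f(t)\in X_{m+\gamma}$, and we can repeat the argument with $m+\gamma$ in place of $m$, and so on. Hence $f$ is bounded in every $X_r$ for $t\ge1$, and its orbit is relatively compact.

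ad 2.) Along a solution in $\mathcal P$, we have $DQ(f(t))=\mathcal A(f(t))+\mathcal C(t)$. The first term is continuous in $t$, and $\|\mathcal C(t)\|_{\mathcal L(X_m)}\le C(1+\|f(t)\|_{[m+\gamma]})$ is integrable. Freezing the coefficients on short intervals, we see that the linearized equation is uniquely solvable and satisfies \eqref{mr}, uniformly over the subintervals of any $[0,T]$.

Following Angenent, \cite{Ang}, we apply the analytic implicit function theorem at $r=1$ to the polynomial map
\[
(f,r,f^{in})\mapsto\bigl(f'-rQ(f),\,f(0)-f^{in}\bigr),
\]
which acts from $E_T\times\mathbb R\times X_m$ to $L^1(0,T;X_m)\times X_m$. It shows that $f(T)=\Phi_{rT}f^{in}$ is analytic in $(r,f^{in})$, and that its derivative in $f^{in}$ solves the linearized equation. The space $H$ is preserved because $Q$ takes values in $H$.

If $h\in X_{m+\gamma}$, then \eqref{mr} bounds $D\Phi_{t-s}(\Phi_sf)h-h$ by a constant times $\int_s^t\|DQ(\Phi_{t'}f)h\|_{[m]}dt'$, which tends to zero as $s\uparrow t$. General $h$ follow by density.

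ad 3.) Consider the set of $f\in\mathcal P$ with $\|f\|_{[m+\gamma]}\le C$, adding the condition $A(f)\ge A_*$ if $\sigma=0$. For large $C$ it is nonempty, convex, compact and invariant. By Schauder's theorem it contains a fixed point of $\Phi_{1/j}$ for every $j$, and any limit point of these is an equilibrium.

If $\sigma=0$, every equilibrium has $A\ge A_*$. Hence \eqref{diss}, applied with arbitrary exponents, shows that $\mathcal E$ is bounded in every $X_r$, and so compact in every $X_r$. Finally, $DQ(f^*)$ is a bounded perturbation of $\mathcal A(f^*)$, and its domain is compactly embedded in $X_m$. The semigroup is therefore analytic and, by \cite[Theorem II.4.29]{EN}, compact.
\end{proof}

\end{document}
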